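\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\title{A chain rule for the relative entropy of hyperbolic-parabolic systems\\
and application to stability and the zero-viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bsigma}{\bar\sigma}
\newcommand{\btheta}{\bar\theta}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bonu}{\boldsymbol{\nu}}
\newcommand{\boga}{\boldsymbol{\gamma}}
\DeclareMathOperator{\dv}{div}

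\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the relative entropy theory of Christoforou and Tzavaras for symmetrizable
hyperbolic-parabolic systems. The basic identity is obtained from a chain rule that treats time and space
alike, and viscosity contributes a single product to it. Stability of viscous solutions, convergence in the
zero-viscosity limit and measure-valued versus strong uniqueness follow in a few lines each. The last two
results require one growth condition, and an explicit example shows that convergence can fail without it.
The same chain rule gives the relative entropy identity of thermoviscoelasticity.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the viscous system
\begin{equation}\label{visc}
\del_t A(u)+\del_\alpha F_\alpha(u)=\eps\,\del_\alpha\big(B_{\alpha\beta}(u)\del_\beta u\big)
\end{equation}
together with its inviscid counterpart
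\begin{equation}\label{inv}
\del_t A(u)+\del_\alpha F_\alpha(u)=0 .
\end{equation}
The unknown $u(x,t)$ has $n$ components, $x$ has $d$ components, and all constitutive functions are smooth.
The system has an entropy $\eta$ with multiplier $G$, and two states are compared through
\[
\eta(u|\bu)=\eta(u)-\eta(\bu)-G(\bu)\cdot\big(A(u)-A(\bu)\big).
\]

This way of comparing solutions goes back to Dafermos \cite{Da79} and DiPerna \cite{Di79}.
Christoforou and Tzavaras \cite{CT} carried it over to \eqref{visc}. Their main result is an identity for the
evolution of $\eta(u|\bu)$, with two consequences: $L^2$ stability of viscous solutions, uniformly for small
$\eps$ \cite[Theorem 2.1]{CT}, and convergence at rate $O(\eps)$ to a Lipschitz solution of \eqref{inv}
\cite[Theorem 2.2]{CT}. They also prove measure-valued versus strong uniqueness \cite[Theorem 3.2]{CT},
following \cite{BDS,DST}. Their computation begins by eliminating $\del_t\bu$ through the equation, and the
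viscous terms are then rearranged into two fluxes, a dissipation and six error terms. The later treatment of
inhomogeneous systems in \cite{Ch} uses the same arrangement, with nine error terms.

Our aim is to prove these results without that computation. We leave $\del_t\bu$ in place and multiply the
difference of the two equations by $z=G(u)-G(\bu)$. If $\sigma$ and $\bsigma$ are the two viscous fluxes
and $D$ is the spatial gradient, the outcome is
\begin{equation}\label{introid}
\del_t\eta(u|\bu)+\dv(\cdots)+Dz:(\sigma-\bsigma)=-R ,
\end{equation}
where $R$ is linear in the first derivatives of $\bu$ and vanishes to second order at $u=\bu$.
This takes one use of the product rule and one symmetric matrix. The same formula serves for stability, where
$\bsigma$ is viscous, and for the zero-viscosity limit, where $\bsigma=0$.

We use the following hypotheses. The matrix $B(u)\xi$, for $\xi\in\R^{n\times d}$, has columns
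$B_{\alpha\beta}(u)\xi_\beta$.
\begin{enumerate}
\item[(H$_1$)] \emph{$A$ is a diffeomorphism of $\R^n$ onto $\R^n$ or, more generally, onto an open convex set.}
\item[(H$_2$)] \emph{There are smooth $\eta$, $q_\alpha$, $G$ with $\nabla\eta=G\cdot\nabla A$ and
$\nabla q_\alpha=G\cdot\nabla F_\alpha$.}
\item[(H$_3$)] \emph{The matrix $\nabla^2\eta-G\cdot\nabla^2A$ is positive definite.}
\item[(H$_{4s}$)] \emph{$\nabla G(u)\xi:B(u)\xi>0$ for all $u\in\R^n$ and all nonzero $\xi\in\R^{n\times d}$.}
\item[(H$_5$)] \emph{The solution $u$ satisfies $D[G(u)]:B(u)Du\ge\mu\,|B(u)Du|^2$ with a constant $\mu>0$.}
\item[(A)] \emph{$|F_\alpha(u)|\le C\big(1+|A(u)|+|\eta(u)|\big)$ for all $u\in\R^n$.}
\end{enumerate}
The first five are those of \cite{CT}. Condition (A) replaces the four growth conditions (A$_1$)--(A$_4$) of
that paper, and it follows from (A$_2$) alone, which says that $F_\alpha=o(\eta)$ at infinity.

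The role of growth needs a comment. No growth condition is listed in the statement of \cite[Theorem 2.2]{CT},
but its proof calls on \cite[Lemma A.1]{CT}, which assumes (A$_1$)--(A$_3$). We prove the theorem under the
weaker condition (A), and we show in Proposition \ref{propex} that it is false if growth is left unrestricted.

Several ingredients are borrowed. The variables $G(u)$ and the symmetry they produce are due to Godunov
\cite{Go} and Friedrichs and Lax \cite{FL}. Testing with a difference of entropy variables is familiar for
parabolic systems \cite{Ju}. Time derivatives of the reference solution are kept in the thermomechanical
identities of \cite{Da79}, \cite{FN12} and \cite[Section 5]{CT}, and in Brenier's variational formulation \cite{Br}.
The closest formula to Lemma \ref{lemchain} that we know is the one for balance laws in \cite[Section 3.2]{CT},
to which it reduces when $\del_t\bu$ is eliminated. Condition (H$_5$) is Dafermos's \cite[Chapter IV]{Da10}, and
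we use it as \cite{CT} does. Growth conditions close to (A), and bounds like those of our appendix, appear in
\cite{GKS,GJK}. What we contribute is the form \eqref{introid} for general systems, the proofs based on it, and
the example. The saving is largest for the identity and the stability theorem. The other two proofs keep the
classical outline, but they need no second identity and only short estimates.

The outline is as follows. Section \ref{secmain} contains the identity, the stability theorem, the convergence
theorem and the example. Section \ref{secmv} treats measure-valued solutions. Section \ref{secthermo} derives
the identity of thermoviscoelasticity; we do not revisit the further applications made of it in \cite{CT}.
Two elementary bounds are proved in Appendix \ref{app}. No result of the cited papers is used in the proofs.

\section{Relative entropy for hyperbolic-parabolic systems}\label{secmain}

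\subsection{Notation}

The symbol $\nabla$ denotes differentiation in the state, and $D=(\del_1,\dots,\del_d)$. We set
\[
\del_0=\del_t,\qquad F_0=A,\qquad q_0=\eta .
\]
Repeated Greek indices are summed from $1$ to $d$, and a repeated $j$ from $0$ to $d$, unless we say otherwise.
Thus (H$_2$) reads $\nabla q_j=G\cdot\nabla F_j$. For two states $u,\bu$ we write
\[
h=u-\bu,\qquad z=G(u)-G(\bu),
\]
and we define
\begin{align*}
q_j(u|\bu)&=q_j(u)-q_j(\bu)-G(\bu)\cdot\big(F_j(u)-F_j(\bu)\big),\\
r_j(u,\bu)&=\nabla G(\bu)^T\big(F_j(u)-F_j(\bu)\big)-\nabla F_j(\bu)^T\big(G(u)-G(\bu)\big).
\end{align*}
The closed ball of radius $M$ about the origin of $\R^n$ is $B_M$, and $\To^d=(\R/2\pi\mathbb Z)^d$.
Positive constants $c,C$ depend only on $M$ and the constitutive functions.

\subsection{The relative entropy identity}

\begin{lemma}[Chain rule]\label{lemchain}
Assume \textup{(H$_2$)}. For any locally Lipschitz functions $u,\bu$ of $(x,t)$ and for each $j$ separately,
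\begin{equation}\label{chain}
\del_j\,q_j(u|\bu)=z\cdot\del_j\big(F_j(u)-F_j(\bu)\big)-\del_j\bu\cdot r_j(u,\bu)
\quad\text{almost everywhere.}
\end{equation}
Moreover, $|q_j(u|\bu)|+|r_j(u,\bu)|\le C|h|^2$ for $u,\bu\in B_M$.
\end{lemma}

\begin{proof}
Drop the index. Since $\del q(u)=G(u)\cdot\del F(u)$, and likewise for $\bu$, the product rule gives
\[
\del\,q(u|\bu)=z\cdot\del F(u)-\del G(\bu)\cdot\big(F(u)-F(\bu)\big).
\]
Subtracting and adding $z\cdot\del F(\bu)$ gives \eqref{chain}. Both $q(u|\bu)$ and $r(u,\bu)$ vanish at
$u=\bu$, where their derivatives in $u$ are
\[
\nabla q-G\cdot\nabla F\qquad\text{and}\qquad\nabla G^T\nabla F-\nabla F^T\nabla G .
\]
The first is zero by (H$_2$). The second is zero because $\nabla G^T\nabla F=\nabla^2q-G\cdot\nabla^2F$ is
symmetric. Taylor's formula gives the bound.
\end{proof}

Now let $\del_jF_j(u)=\dv\sigma$ and $\del_jF_j(\bu)=\dv\bsigma$, where $\sigma$ and $\bsigma$ are locally
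Lipschitz. Summing \eqref{chain} over $j$, we obtain the relative entropy identity
\begin{equation}\label{identity}
\boxed{\;\del_t\eta(u|\bu)+\del_\alpha\Big(q_\alpha(u|\bu)-z\cdot(\sigma_\alpha-\bsigma_\alpha)\Big)
+Dz:(\sigma-\bsigma)=-\,\del_j\bu\cdot r_j(u,\bu).\;}
\end{equation}

\subsection{Stability of viscous solutions}

\begin{theorem}\label{thmstab}
Assume \textup{(H$_1$)--(H$_3$)} and \textup{(H$_{4s}$)}, and let $\Omega$ be $\R^d$ or $\To^d$. Let $u,\bu$ be
smooth solutions of \eqref{visc} on $\Omega\times[0,T]$ with values in $B_M$. Suppose that
$L=\sup|D\bu|<\infty$ and $h=u-\bu\in L^\infty(0,T;H^1(\Omega))$. Then, for $0\le t\le T$,
\begin{equation}\label{stab}
\|h(t)\|_{L^2}^2+\eps\int_0^t\|Dh\|_{L^2}^2\,ds\le C\,e^{C(L+\eps L^2)t}\,\|h(0)\|_{L^2}^2 .
\end{equation}
\end{theorem}

The conditions on $D\bu$ and $h$ are all that we need of the rapid decay assumed in \cite[Theorem 2.1]{CT}.
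The constant in \eqref{stab} is uniform for $\eps\le\eps_0$, which is the range considered in the proof
given there.

\begin{proof}
Use \eqref{identity} with $\sigma=\eps B(u)Du$ and $\bsigma=\eps B(\bu)D\bu$. As $\nabla G$ and $B$ are
Lipschitz on $B_M$,
\[
Dz=\nabla G(u)Dh+O(L|h|),\qquad \sigma-\bsigma=\eps\big(B(u)Dh+O(L|h|)\big).
\]
Hence (H$_{4s}$) and the compactness of $B_M$ give
\begin{equation}\label{diss}
Dz:(\sigma-\bsigma)\ge c\,\eps|Dh|^2-C\eps\big(L|h||Dh|+L^2|h|^2\big).
\end{equation}

The right side of \eqref{identity} is $O\big((L+|\del_t\bu|)|h|^2\big)$. This would already prove the theorem
with $L$ the Lipschitz constant of $\bu$ in space and time. To obtain dependence on $D\bu$ alone, put
$\rho=\nabla A(\bu)^{-T}r_0(u,\bu)$. The equation for $\bu$ gives
\begin{equation}\label{time}
\del_t\bu\cdot r_0=\rho\cdot\del_tA(\bu)
=\del_\alpha(\rho\cdot\bsigma_\alpha)-D\rho:\bsigma-\rho\cdot\del_\alpha F_\alpha(\bu).
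\end{equation}
As a smooth function of $(\bu,h)$, $\rho$ vanishes to second order at $h=0$ for every $\bu$. So $\rho$ and
$\nabla_{\bu}\rho$ are $O(|h|^2)$, while $\nabla_h\rho=O(|h|)$. Thus $|D\rho|\le C(|h||Dh|+L|h|^2)$. Since
$|\bsigma|\le C\eps L$, the term $D\rho:\bsigma$ has the size of the error in \eqref{diss}. The last term of
\eqref{time} is $O(L|h|^2)$.

By Young's inequality, \eqref{identity} now becomes
\[
\del_t\eta(u|\bu)+\dv J+\tfrac{c}{2}\,\eps|Dh|^2\le C(L+\eps L^2)|h|^2 ,
\]
where $J_\alpha=q_\alpha(u|\bu)-z\cdot(\sigma_\alpha-\bsigma_\alpha)+\rho\cdot\bsigma_\alpha$. The flux $J$ is
bounded by a multiple of $|h|^2+|h||Dh|$. It is therefore integrable, and $\dv J$ disappears on integration
over $\Omega\times(0,t)$ (on $\R^d$, use cutoffs $\chi(x/k)$ and let $k\to\infty$). By Lemma \ref{lemconvex}(i),
$\eta(u|\bu)$ is comparable to $|h|^2$, and Gronwall's lemma gives \eqref{stab}.
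\end{proof}

\begin{remark}
The identity of \cite[Section 2.3]{CT} can be recovered from \eqref{identity}, although we never need it. For
$\Phi=G$ or $\Phi=F_\alpha$ write
$\Phi(u|\bu)=\Phi(u)-\Phi(\bu)-\nabla\Phi(\bu)\nabla A(\bu)^{-1}(A(u)-A(\bu))$.
The symmetry of the matrices $\nabla G^T\nabla F_j$ gives $\rho=-G(u|\bu)$ and
$\del_\alpha\bu\cdot r_\alpha-\rho\cdot\del_\alpha F_\alpha(\bu)=\del_\alpha G(\bu)\cdot F_\alpha(u|\bu)$.
So \eqref{identity} and \eqref{time} yield
\[
\del_t\eta(u|\bu)+\dv J=-\del_\alpha G(\bu)\cdot F_\alpha(u|\bu)-Dz:(\sigma-\bsigma)-D[G(u|\bu)]:\bsigma .
\]
The dissipation and the errors $Q_4,Q_5,Q_6$ of \cite{CT} are the expansion of the second term on the right.
The additional flux and the errors $Q_1,Q_2,Q_3$ are the expansion of the third.
\end{remark}

\subsection{Convergence in the zero-viscosity limit}

\begin{theorem}\label{thmconv}
Assume \textup{(H$_1$)--(H$_3$)} and \textup{(A)}. Let $\bu$ be a Lipschitz solution of \eqref{inv} on
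$\To^d\times[0,T]$ with values in $B_M$, and let $L=\|D\bu\|_\infty$. Let $u^\eps$ be a smooth solution of
\eqref{visc} on $\To^d\times[0,T]$ that satisfies \textup{(H$_5$)}. Then
$E_\eps(t)=\int_{\To^d}\eta(u^\eps|\bu)\,dx$ obeys
\begin{equation}\label{conv}
0\le E_\eps(t)\le e^{CLt}\Big(E_\eps(0)+\frac{C\eps}{\mu}\int_0^t\!\!\int_{\To^d}|D\bu|^2\,dx\,ds\Big),
\qquad 0\le t\le T .
\end{equation}
In particular, for fixed $\mu$, if $E_\eps(0)\to0$ as $\eps\to0$, then $\sup_{[0,T]}E_\eps\to0$.
\end{theorem}

\begin{proof}
Integrate \eqref{identity} over $\To^d$ with $u=u^\eps$, $\sigma=\eps B(u)Du$ and $\bsigma=0$. By (H$_5$),
\[
-Dz:\sigma\le\big|D[G(\bu)]\big|\,|\sigma|-\frac{\mu}{\eps}|\sigma|^2\le\frac{\eps}{4\mu}\big|D[G(\bu)]\big|^2 .
\]
By Lemma \ref{lemrem}, the right side of \eqref{identity} is at most $CL\,\eta(u|\bu)$. The function $E_\eps$ is
Lipschitz, is nonnegative by Lemma \ref{lemconvex}, and satisfies
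$E_\eps'\le CL\,E_\eps+(C\eps/\mu)\int|D\bu|^2dx$ almost everywhere. This gives \eqref{conv}.
\end{proof}

The next statement is not needed for any proof. It explains why Theorem \ref{thmconv} must contain a growth
condition.

\begin{proposition}\label{propex}
There are a system with polynomial fluxes, a smooth solution $\bu$ and smooth solutions $u^\eps$ that satisfy
every hypothesis of Theorem \ref{thmconv} except \textup{(A)}, with $\mu=1$, such that $E_\eps(0)\to0$ but
$\liminf_{\eps\to0}E_\eps(t)\ge4\pi t$ for $0<t<2\pi$.
\end{proposition}

\begin{proof}
Let $u=(a,b)\in\R\times\mathbb C\cong\R^3$ and $(x,y)\in\To^2$, and consider
\[
\del_ta+\del_y\big(\tfrac32a^2|b|^2\big)=\eps\,\del_y^2a,\qquad
\del_tb+\del_xb+\del_y(a^3b)=0 .
\]
The two fluxes are the gradients of $\frac12|b|^2$ and $\frac12a^3|b|^2$. Hence (H$_1$)--(H$_3$) hold with
$A(u)=G(u)=u$ and $\eta=\frac12|u|^2$. With $\mu=1$, both sides of (H$_5$) equal $|\del_ya|^2$.
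The function $\bu=(0,e^{iy})$ solves the inviscid system.

For $\eps<1$ choose a smooth $2\pi$-periodic function $a_\eps(x)\ge0$ that vanishes on $[\eps,2\pi]$ and has
$\int_0^\eps a_\eps^3\,dx=\pi$. Set
\[
u^\eps=\big(a_\eps(x),\,e^{i(y-\Theta)}\big),\qquad \Theta(x,t)=\int_{x-t}^{x}a_\eps(s)^3\,ds .
\]
The first equation holds because $a_\eps$ and $|b|=1$ do not depend on $t$ or $y$. The second holds because
$\del_t\Theta+\del_x\Theta=a_\eps^3$. By H\"older's inequality,
$E_\eps(0)=\pi\int_0^\eps a_\eps^2\,dx\le\pi^{5/3}\eps^{1/3}$. For $\eps<x<t<2\pi$, however, $\Theta=\pi$ and
so $b=-e^{iy}$. Therefore $E_\eps(t)\ge4\pi(t-\eps)$.
\end{proof}

\section{Uniqueness among dissipative measure-valued solutions}\label{secmv}

Let $Q_T=\To^d\times[0,T)$. We recall the notion of solution used in \cite[Section 3]{CT}, for initial data
without oscillation or concentration.

\begin{definition}
A dissipative measure-valued solution of \eqref{inv} with data $\bu_0$ consists of a Young measure
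$\bonu=(\bonu_{x,t})$ on $\R^n$ and a Radon measure $\boga\ge0$ on $Q_T$, with
$\langle\bonu,|A|+|\eta|\rangle\in L^1_{\rm loc}(Q_T)$, such that
\begin{align}
\iint\langle\bonu,F_j\rangle\cdot\del_j\varphi\,dx\,dt+\int A(\bu_0)\cdot\varphi(x,0)\,dx&=0,\label{mv1}\\
\iint\xi'(t)\big(\langle\bonu,\eta\rangle\,dx\,dt+d\boga\big)+\xi(0)\int\eta(\bu_0)\,dx&\ge0\label{mv2}
\end{align}
for all $\varphi\in C^1_c(Q_T;\R^n)$ and all nonnegative $\xi\in C^1_c([0,T))$.
\end{definition}

Under (A), the integrability condition gives a meaning to every term. Under the hypotheses of
\cite[Theorem 3.2]{CT} one has $\eta\ge0$ and $|A|\le C(1+\eta)$, so it only says that the entropy term in
\eqref{mv2} is finite.

\begin{theorem}\label{thmmv}
Assume \textup{(H$_1$)--(H$_3$)} and \textup{(A)}. Let $\bu$ be a Lipschitz solution of \eqref{inv} on
$\To^d\times[0,T]$, and let $(\bonu,\boga)$ be a dissipative measure-valued solution with data $\bu(\cdot,0)$.
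Then $\bonu=\delta_{\bu}$ almost everywhere and $\boga=0$.
\end{theorem}

\begin{proof}
The pair $(\delta_{\bu},0)$ satisfies \eqref{mv1} and \eqref{mv2}, both with equality, and we subtract these
relations from those for $(\bonu,\boga)$. In the first difference take $\varphi=\xi(t)G(\bu)$, which is
admissible by mollification and dominated convergence. Subtract the result from the second difference. With
$E(t)=\int\langle\bonu,\eta(\cdot|\bu)\rangle\,dx\ge0$, we obtain
\[
\int\xi'E\,dt+\iint\xi'\,d\boga\;\ge\;\iint\xi\,\del_jG(\bu)\cdot\big\langle\bonu,F_j-F_j(\bu)\big\rangle\,dx\,dt
\;\ge\;-\Lambda\int\xi E\,dt ,
\]
where $\Lambda\ge0$ is the constant $CL$ of Lemma \ref{lemrem}. For $\tau<T$ choose
$\xi(t)=e^{-\Lambda t}(\tau-t)_+^2$. Both $\xi'+\Lambda\xi$ and $\xi'$ are negative on $[0,\tau)$ and zero
afterwards. Hence $E=0$ almost everywhere and $\boga=0$ for $t<\tau$. By Lemma \ref{lemconvex},
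$\eta(\lambda|\bu)>0$ for $\lambda\ne\bu$, and the theorem follows on letting $\tau\to T$.
\end{proof}

\section{Application to thermoviscoelasticity}\label{secthermo}

In \cite[Sections 4 and 5]{CT} the identity for thermoviscoelasticity is computed separately from the general
one. We show that it is another instance of \eqref{chain}, which uses (H$_2$) only. As is customary in
thermomechanics (see \cite{Da79,FN20}), we let the energy play the part of $\eta$.

Let $\psi(\sF,\theta)$ be the free energy, and put $\Sigma=\psi_{\sF}$, $s=-\psi_\theta$ and $e=\psi+\theta s$.
Smooth motions $U=(\sF,v,\theta)$ with $\theta>0$ satisfy
\[
\del_t\sF=Dv,\qquad \del_tv=\dv(\Sigma+Z)+f,\qquad
\del_ts=\dv\frac Q\theta+\frac{Q\cdot D\theta}{\theta^2}+\frac{Z:Dv}{\theta}+\frac{\ell}{\theta},
\]
where $Z$ is the viscous stress, $Q$ the heat flux, $f$ the body force and $\ell$ the heat supply. With
$\mathbf e_\alpha$ the coordinate vectors, set
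\begin{gather*}
G=(\Sigma,v,\theta),\qquad F_0=(\sF,v,s),\qquad q_0=e+\tfrac12|v|^2,\\
F_\alpha=-(v\otimes\mathbf e_\alpha,\ \Sigma\mathbf e_\alpha,\ 0),\qquad q_\alpha=-v\cdot\Sigma\mathbf e_\alpha .
\end{gather*}
Then (H$_2$) holds; for $j=0$ it is the Gibbs relation $de=\Sigma:d\sF+\theta\,ds$. Each $F_\alpha$ is a constant
symmetric matrix applied to $G$, so $r_\alpha=0$ and
$q_\alpha(U|\bar U)=-(v-\bv)\cdot(\Sigma-\bar\Sigma)\mathbf e_\alpha$. Let $\psi^{\rm rel}$, $s^{\rm rel}$ and
$\Sigma^{\rm rel}$ be the differences between $\psi$, $s$, $\Sigma$ and their first order Taylor polynomials at
$(\bar\sF,\btheta)$. From the definitions and $s_{\sF}=-\Sigma_\theta$,
\begin{align*}
I:=q_0(U|\bar U)&=\psi^{\rm rel}+(s-\bar s)(\theta-\btheta)+\tfrac12|v-\bv|^2,\\
\del_t\bar U\cdot r_0&=\bar\Sigma_t:(\sF-\bar\sF)+\btheta_t(s-\bar s)-\bar\sF_t:(\Sigma-\bar\Sigma)-\bar s_t(\theta-\btheta)
=\btheta_t\,s^{\rm rel}-\bar\sF_t:\Sigma^{\rm rel}.
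\end{align*}

Sum \eqref{chain} over $j$, insert the equations of motion and extract the divergence. The coefficients of $Z$
and $Q$ that remain on the right are $-\btheta X$ and $-(\btheta/\theta)Y$, where
\[
X=\frac{Dv}{\theta}-\frac{D\bv}{\btheta},\qquad Y=\frac{D\theta}{\theta}-\frac{D\btheta}{\btheta}.
\]
Those of $\bar Z$ and $\bar Q$ follow by exchanging the two motions. Thus
\begin{align*}
\del_tI&-\dv\Big[(v-\bv)\cdot(\Sigma+Z-\bar\Sigma-\bar Z)+(\theta-\btheta)\Big(\frac Q\theta-\frac{\bar Q}{\btheta}\Big)\Big]
+X:(\btheta Z-\theta\bar Z)+Y\cdot\Big(\frac{\btheta}{\theta}Q-\frac{\theta}{\btheta}\bar Q\Big)\\
&=-\btheta_t\,s^{\rm rel}+\bar\sF_t:\Sigma^{\rm rel}+(v-\bv)\cdot(f-\bar f)
+(\theta-\btheta)\Big(\frac\ell\theta-\frac{\bar\ell}{\btheta}\Big),
\end{align*}
which is the identity of \cite[Section 5.2]{CT}.

\appendix
\section{Two elementary bounds}\label{app}

\begin{lemma}\label{lemconvex}
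Assume \textup{(H$_1$)--(H$_3$)} and let $\bu\in B_M$. Then
\begin{enumerate}
\item[\textup{(i)}] $c|u-\bu|^2\le\eta(u|\bu)\le C|u-\bu|^2$ \ if $|u|\le M+1$;
\item[\textup{(ii)}] $1+|A(u)|+|\eta(u)|\le C\,\eta(u|\bu)$ \ if $|u|>M+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $H=\eta\circ A^{-1}$ satisfies $(\nabla H)\circ A=G$, so $\nabla A^T\,\nabla^2H\,\nabla A$ is the
matrix in (H$_3$). Thus $\nabla^2H>0$ on the convex set $A(\R^n)$. With $\bv=A(\bu)$ and $k=A(u)-\bv$,
\[
\eta(u|\bu)=g(k):=H(\bv+k)-H(\bv)-\nabla H(\bv)\cdot k .
\]
On the convex hull of $A(B_{M+1})$, which is compact, $A^{-1}$ is Lipschitz and Taylor's formula gives
$c|k|^2\le g(k)\le C|k|^2$. Since $A$ is Lipschitz on $B_{M+1}$, (i) follows.

Choose $\delta>0$ so that $A(B_{M+1})$ contains the closed $\delta$-neighborhood of $A(B_M)$. If $|u|>M+1$, then
$|k|>\delta$. As $g$ is convex and $g(0)=0$,
\[
g(k)\ge\frac{|k|}{\delta}\,g\Big(\frac{\delta k}{|k|}\Big)\ge c\,\delta|k| .
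\]
Hence $1+|A(u)|+|\eta(u)|\le g(k)+C(1+|k|)\le Cg(k)$.
\end{proof}

\begin{lemma}\label{lemrem}
Assume \textup{(H$_1$)--(H$_3$)} and \textup{(A)}. Let $\bu$ be a Lipschitz solution of \eqref{inv} with values
in $B_M$, and let $L=\|D\bu\|_\infty$. For almost every $(x,t)$ and all $\lambda\in\R^n$,
\[
\big|\del_j\bu\cdot r_j(\lambda,\bu)\big|=\big|\del_jG(\bu)\cdot\big(F_j(\lambda)-F_j(\bu)\big)\big|
\le CL\,\eta(\lambda|\bu).
\]
\end{lemma}

\begin{proof}
The equation $\del_jF_j(\bu)=0$ gives the equality, and also the bound $|\del_t\bu|\le CL$. If $|\lambda|\le M+1$,
estimate the first expression by Lemma \ref{lemchain} and Lemma \ref{lemconvex}(i). Otherwise, estimate the
second by (A) and Lemma \ref{lemconvex}(ii).
\end{proof}

\end{document}
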